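\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{e_{\mathrm{surf}}}
\newcommand{\zm}{z_{\min}}
\newcommand{\zM}{z_{\max}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Cracks and vapor in a chain of atoms]{Cracks and vapor in a chain of atoms\\ with interactions of arbitrary range}
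\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a stretched chain of $N$ atoms at low temperature $1/\beta$. The potential is of Lennard-Jones type, a hard core is not required, and each atom interacts with any given number of neighbors or with all other atoms. The chain splits into crystalline domains whose number is of order $N\exp(-\beta\es/2)$, where $\es$ is the surface energy. We find the large deviations rate function of this number and, for $C^3$ potentials, its exact prefactor. If $\es$ exceeds twice the cohesive energy, a vapor of single atoms fills the voids and determines the pressure. We show that this case occurs.

These results remove the restriction to next-nearest neighbors from a theorem of Jansen, K\"onig, Schmidt and Theil and establish the alternative scenario that they proposed. The proof rests on a coupling argument which shows that the free energy of a cluster is almost additive.

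\medskip
\noindent\emph{Keywords}: Lennard-Jones chain; fracture; surface free energy; Dobrushin comparison; large deviations.

\noindent\emph{Mathematics Subject Classification}: 82B21, 74G65, 60F10.
\end{abstract}

\maketitle

\section{Introduction}

A chain of atoms breaks when it is held at more than its natural length. At zero temperature this is a variational problem. For potentials of Lennard-Jones type the ground state is periodic in the bulk, with spacing $a$ and energy $e_0<0$ per atom \cite{GR}. A crack in the bulk costs a surface energy $\es>0$, which includes the energy of two boundary layers \cite{BC,JKST1}.

At positive temperature, entropy favors many cracks. Jansen, K\"onig, Schmidt and Theil \cite{JKST2} proved that a chain of $N$ atoms and length $\ell N$, with $\ell>a$, has about $N\sqrt{\ell-a}\,\e^{-\beta\es/2+o(\beta)}$ cracks when first $N\to\infty$ and then $\beta\to\infty$. They also identified the pressure and the laws of cluster sizes and crack lengths. Their theorem requires a hard core and interactions between nearest and next-nearest neighbors only. The second restriction enters twice: through a correlation estimate \cite[Theorem~2.11]{JKST1}, and through the inequality $\es<2|e_0|$. The authors ask whether their conclusions hold for longer ranges, and in \cite[Section~3.3]{JKST2} they describe heuristically what should happen if the inequality is reversed.

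We answer both questions for every range of interaction, finite or infinite, with or without a hard core. In particular, we treat the potential $r^{-12}-r^{-6}$ acting between all pairs. The results are as follows.
\begin{itemize}
\item[(i)] If $\es<2|e_0|$, as for the Lennard-Jones potential, the picture of \cite{JKST2} persists. If $\es>2|e_0|$, almost all clusters are single atoms, and the pressure is that of their saturated vapor. A single formula covers both cases and the borderline (Theorems~\ref{thm:fe} and~\ref{thm:clusters}).
\item[(ii)] In all cases the large clusters obey the same statistics. Their number satisfies a large deviations principle with an explicit rate function (Theorem~\ref{thm:domains}). This is new for next-nearest neighbors as well.
\item[(iii)] The limit $N\to\infty$ need not be taken first. It suffices that $N$ exceed the typical size of a large cluster by a factor $\beta^3$. If the two are comparable and $\es<2|e_0|$, the number of cracks has a Bessel law (Theorem~\ref{thm:window}).
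\item[(iv)] For $C^3$ potentials the prefactors are given by determinants of Hessians (Theorem~\ref{thm:harmonic}).
\end{itemize}

Let us mention other related work. Nearest neighbor chains are exactly solvable; their cluster sizes are discussed in \cite{LBP}. The approximation of a dilute system by an ideal mixture of clusters is justified, in any dimension, in \cite{JK}. Harmonic approximations of free energies of chains appear in \cite{SL} and, for finite range and fixed positive pressure, in \cite[Theorem~2.8]{JKST1}. Correlations of finite-range chains at fixed temperature are treated in \cite{CHJ}.

The main difficulty is that a typical cluster is exponentially long in $\beta$. It therefore contains many spacings outside the region where the energy is convex, and with infinite range no finite-dimensional transfer kernel is available. We compute instead the cost of cutting a cluster at one bond. This cost is determined by a window of polynomial size, and with high probability the whole window lies in the convex region. There we use the diagonal dominance of the Hessian found in \cite{JKST1}, together with the comparison method of Dobrushin \cite{Do} and F\"ollmer \cite{Fo}. Short spacings are controlled by deleting atoms, an idea from the ground state analysis of \cite{GR,JKST1}.

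Section~\ref{sec:results} contains the model and the results, and Section~\ref{sec:heur} the heuristics and an example. We analyze a single cluster in Section~\ref{sec:cluster}, the constant-pressure ensemble in Section~\ref{sec:pressure}, and the canonical ensemble in Section~\ref{sec:canonical}.

\section{Model and main results}\label{sec:results}

\subsection{Model}
Fix $m\in\N\cup\{\infty\}$. Atoms sit at $0=x_1<\dots<x_N=L$, with spacings $z_j=x_{j+1}-x_j$. For an interval $A$ of bond labels put $z_A=\sum_{j\in A}z_j$. The energy and the canonical partition function are
\[
U_N(z)=\sum_{1\le|A|\le m}v(z_A),\qquad Z_N(L)=\int_{z_j>0,\ z_1+\dots+z_{N-1}=L}\e^{-\beta U_N(z)}\dd z_1\cdots\dd z_{N-2}.
\]
We write $\P$ and $\E$ for the corresponding Gibbs measure and expectation at $L=\ell N$. The free energy $f(\beta,\ell)=-\lim_N(\beta N)^{-1}\log Z_N(\ell N)$ exists and is convex in $\ell$ by standard arguments, see \cite[Chapter~3]{Ru} and \cite[Section~2.1]{JKST2}. The pressure is $p(\beta,\ell)=-\partial_\ell f(\beta,\ell)$, where either one-sided derivative may be used.

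Given a threshold $R$, a spacing $z_j\ge R$ is a \emph{crack}. The cracks divide the chain into $M$ \emph{clusters}. Let $k_1,\dots,k_M$ be their cardinalities and $r_1,\dots,r_{M-1}$ the crack lengths, from left to right.

\subsection{Assumptions}
Our hypothesis on $v$ is that of \cite{JKST1}. It consists of parts (i)--(iv) of \cite[Assumption~1]{JKST2}, with $r_{\rm hc}=0$ allowed.

\begin{assumption}\label{ass}
There are $0\le r_{\rm hc}<\zm<\zM<2\zm$, $\alpha_1,\alpha_2>0$ and $s>2$ such that $v=\infty$ on $(0,r_{\rm hc}]$, $v\in C^2(r_{\rm hc},\infty)$, and:
\begin{itemize}
\item[(i)] $v$ decreases up to its unique minimizer $\zM$, and beyond $\zM$ it is increasing and non-positive; $d:=-v(\zM)>0$;
\item[(ii)] $v(z)\ge-\alpha_1z^{-s}$ for all $z$, and $v(z)>d+2\alpha_1\sum_{j\ge2}(jz)^{-s}$ for $z<\zm$;
\item[(iii)] $v''$ decreases on $[\zm,\zM]$, and on $[2\zm,\infty)$ it is increasing and non-positive;
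\item[(iv)] $v''(z)\ge-\alpha_2z^{-s-2}$ for $z>r_{\rm hc}$, and $v''(\zM)+\sum_{j\ge2}j^2v''(j\zm)>0$.
\end{itemize}
\end{assumption}

This holds throughout the paper. We use the following facts from \cite[Theorems~2.1 and~2.2]{JKST1}, valid for all $m$. The energy $U_k$ has a unique minimizer. Its spacings lie in $[\zm,\zM]$, and the $j$-th one tends to $a$ as $j,k-j\to\infty$. Here $a\in(\zm,\zM]$ is the unique minimizer of $W(r)=\sum_{j\le m}v(jr)$. With $E_k=\min U_k$, $E_1=0$ and $e_0=W(a)<0$, the limit
\[
\es=\lim_{k\to\infty}(E_k-ke_0)
\]
exists. We will see that $\es\ge|e_0|$.

We now fix two cutoffs. The function $u(r)=-v(\max(r,\zM))$ is non-increasing and satisfies $-v(r)\le u(r)\le\min(d,\alpha_1r^{-s})$. If $r_{\rm hc}>0$, put $\rho=r_{\rm hc}$. Otherwise fix $\rho\in(0,\zm)$ so small that
\begin{equation}\label{eq:rho}
v(z)-2\sum_{j\ge1}u(jz)\ge\es\qquad(z<\rho).
\end{equation}
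This is possible because $v(z)\ge cz^{-s}$ for small $z$, while the sum is $O(1/z)$. A configuration is \emph{admissible} if all its spacings are at least $\rho$. Choose $C_\rho$ so that $\sum_{i,j\ge0}\alpha_1(r+(i+j)\rho)^{-s}\le\chi(r):=C_\rho r^{2-s}$ for $r\ge\zM$. Then, as in \cite{JKST2},
\begin{equation}\label{eq:across}
\parbox{0.82\textwidth}{in an admissible configuration, the pair energies across a spacing $r\ge\zM$ are non-positive and their sum is at least $-\chi(r)$.}
\end{equation}
Finally, fix any $R\ge2\zM$ with $\chi(R)\le|e_0|/10$. Like \cite[Assumption~2]{JKST2}, this only asks that $R$ be large, although our explicit bound is more demanding.

\subsection{Results}
Write $X=\sum_jz_j$ for the length of a configuration. The partition function of a cluster is
\[
Q_k(\lambda)=\int_{[\rho,R)^{k-1}}\e^{-\beta U_k-\lambda X}\dd z,\qquad Q_1(\lambda)=1.
\]
We set
\[
\zeta=\lim_{k\to\infty}Q_k(0)^{-1/k},\qquad \sigma=\limsup_{k\to\infty}Q_k(0)\zeta^k .
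\]
In the setting of \cite{JKST2}, these are $\exp(\beta e_0^{(R)}(\beta))$ and $\exp(-\beta\es^{(R)}(\beta))$. Proposition~\ref{prop:cluster} gives $\zeta=\e^{\beta e_0+o(\beta)}$ and $\sigma=\e^{-\beta\es+o(\beta)}$. From now on $\ell>a$ is fixed, and
\[
q=\sqrt{(\ell-a)\sigma},\qquad P=\zeta+\frac{q}{\ell-a}.
\]

\begin{theorem}[Free energy and pressure]\label{thm:fe}
As $\beta\to\infty$,
\[
\beta f(\beta,\ell)=\log\zeta-(1+o(1))\bigl(2q+(\ell-a)\zeta\bigr),\qquad \beta p(\beta,\ell)=(1+o(1))P.
\]
\end{theorem}

Let $\mathrm{Geom}(q)$ be the law on $\N$ with weights $q(1-q)^{k-1}$, and let $\mathrm{Exp}(P)$ be the exponential law with mean $1/P$. Define
\[
\bar M=N(\ell-a)P,\qquad \nu=\frac\zeta P\,\delta_1+\Bigl(1-\frac\zeta P\Bigr)\mathrm{Geom}(q),\qquad \gamma=\nu\otimes\mathrm{Exp}(P).
\]

\begin{theorem}[Clusters and cracks]\label{thm:clusters}
There is an absolute constant $c>0$ with the following property. For every $\eps\in(0,1)$ there is $\beta_0$ such that for all $\beta\ge\beta_0$, all $N\ge\beta^3/q$ and all measurable $\psi\colon\N\times\R_+\to[-1,1]$,
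\[
\P\Bigl(\Bigl|\frac1{\bar M}\sum_{i<M}\psi(k_i,r_i)-\int\psi\dd\gamma\Bigr|\ge\eps\Bigr)\le\e^{-c\eps^2\bar M}.
\]
\end{theorem}

Consider the three quantities $|M/\bar M-1|$, the total variation distance between the empirical law of the $k_i$ and $\nu$, and the Kolmogorov distance between the empirical law of the $r_i$ and $\mathrm{Exp}(P)$. At fixed $\beta$, finitely many test functions control them up to an error $\eps$. Hence there are $\delta_\beta\to0$ and $c'>0$ such that the event that one of them exceeds $\delta_\beta$ satisfies $\limsup_NN^{-1}\log\P(\,\cdot\,)\le-c'\delta_\beta^2P$. This is the form of \cite[Theorem~2.3]{JKST2}. There the crack lengths are compared in total variation, but a weaker distance is needed because empirical measures are atomic.

If $\es<2|e_0|$, then $\zeta=o(q)$ and we recover the conclusions of \cite[Theorems~2.2(b) and~2.3]{JKST2}. The inequality holds for $m\le2$, and for the Lennard-Jones potential with any $m$, by \cite[Lemma~5.5]{JKST2} and the remark after it. If $\es>2|e_0|$, then $\beta p\sim\zeta$, and there are about $N(\ell-a)\zeta$ clusters, almost all of them single atoms. This is the scenario of \cite[Section~3.3]{JKST2}, with $\ell-a$ in place of the factor $\sqrt{\ell-a}$ suggested there.

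In the second case Theorem~\ref{thm:clusters} says little about the large clusters, since they are a tiny minority. Put
\[
n=\lceil\beta^{3+2/(s-2)}\rceil .
\]
A cluster is a \emph{domain} if it has at least $n$ atoms and a \emph{droplet} otherwise. The interval between two consecutive domains is a \emph{void}; it may contain droplets. Let $K_1,\dots,K_J$ be the cardinalities of the domains and $S_1,\dots,S_{J-1}$ the lengths of the voids. For bounded continuous $\phi\colon\R_+^2\to\R$ define
\[
\cT_\phi=\sum_{i<J}\phi\Bigl(qK_i,\frac{qS_i}{\ell-a}\Bigr),\qquad
\Psi(\phi)=\min_{\alpha,\alpha'>0}\Bigl\{\alpha+\alpha':\int_{\R_+^2}\e^{\phi(x,x')-\alpha x-\alpha'x'}\dd x\dd x'\le1\Bigr\}.
\]

\begin{theorem}[Domains and voids]\label{thm:domains}
As $\beta\to\infty$, uniformly in $N\ge\beta^3/q$,
\[
\frac1{Nq}\log\E\bigl[\e^{\cT_\phi}\bigr]\to\Psi(\phi)-2 .
\]
Consequently, along any such sequence $(\beta,N)$:
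\begin{itemize}
\item[(a)] $J/(Nq)$ satisfies a large deviations principle with speed $Nq$ and rate function $2(x\log x-x+1)$, $x\ge0$;
\item[(b)] $\cT_\phi/(Nq)\to\int\phi(x,x')\e^{-x-x'}\dd x\dd x'$ in probability, and deviations of any fixed size have probability exponentially small in $Nq$.
\end{itemize}
\end{theorem}

Thus, whatever the sign of $\es-2|e_0|$, there are about $Nq$ domains. Their sizes and the lengths of the voids are asymptotically independent and exponential, with means $1/q$ and $(\ell-a)/q$.

Since $J$ is an integer, a law of large numbers requires $Nq\to\infty$. The next result describes the regime in which $Nq$ stays bounded. We write $I_1$ for the modified Bessel function.

\begin{theorem}[Finitely many cracks]\label{thm:window}
Suppose that $\es<2|e_0|$, $\beta\to\infty$ and $Nq\to\vartheta\in(0,\infty)$. Then
\[
\P(M-1=j)\to\frac{1}{I_1(2\vartheta)}\,\frac{\vartheta^{2j-1}}{j!\,(j-1)!}\qquad(j\ge1).
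\]
\end{theorem}

Finally, let $D_k$ be the determinant of the Hessian of $U_k$ at its minimizer, with $D_1=1$.

\begin{theorem}[Prefactors]\label{thm:harmonic}
Suppose in addition that $v\in C^3[\zm,\infty)$ and $v'''(r)=O(r^{-s-3})$. Then $\kappa_0=\lim_kD_{k+1}/D_k$ and $\kappa_{\rm surf}=\lim_kD_{2k}/D_k^2$ exist in $(0,\infty)$, and
\[
\zeta=(1+o(1))\sqrt{\frac{\kappa_0\beta}{2\pi}}\;\e^{\beta e_0},\qquad
\sigma=(1+o(1))\sqrt{\frac{\kappa_{\rm surf}\beta}{2\pi}}\;\e^{-\beta\es}.
\]
\end{theorem}

For the Lennard-Jones chain the number of cracks is therefore asymptotic to
\[
N\sqrt{\ell-a}\,\Bigl(\frac{\kappa_{\rm surf}\beta}{2\pi}\Bigr)^{1/4}\e^{-\beta\es/2}.
\]
We do not treat $\ell\le a$, nor the range $1\ll Nq<\beta^3$, nor bounded $Nq$ when $\es\ge2|e_0|$.

\section{Proof ingredients and heuristics}\label{sec:heur}

\subsection{Ideal mixture of clusters}
This subsection is only meant as orientation. Suppose that clusters do not interact and move in the free length $(\ell-a)N$. At activity $y=\zeta\e^{-t}$, clusters of size $k$ then have density $Q_k(0)y^k$. This is about $\zeta$ for $k=1$ and about $\sigma\e^{-tk}$ for large $k$, and the remaining sizes are negligible. Counting atoms gives $1/(\ell-a)\approx\sigma/t^2$, so $t\approx q$. Counting clusters gives $\beta p\approx\zeta+\sigma/q=P$.

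To make this rigorous we first prove that $Q_k(0)\zeta^k\sim\sigma$ for all $k\ge n$. Neglecting the interaction across a crack then produces an error factor $1+o(1)$ per crack. When $\zeta\gg q$, the product of these factors hides the domains. For this reason we treat each void, with all its droplets, as a single object, and incur only one such factor per domain.

\subsection{The alternative scenario occurs}
Take $s=2.1$ and $v(r)=\frac s{40}r^{-40}-r^{-s}$. A direct computation verifies Assumption~\ref{ass} with $\zm=3/4$, $\zM=1$, $\alpha_1=1$ and $\alpha_2=s(s+1)$. Join two ground states of $k$ atoms by a bond of length $\zM$. A new pair that spans $j$ bonds is at a distance in $[\zM,j\zM]$, so its energy is at most $v(j\zM)$. Since $2E_k-E_{2k}\to\es$, for $m=\infty$ we get
\[
\es\ge\sum_{j\ge1}j|v(j)|>9,\qquad |e_0|\le1+\sum_{j\ge2}(3j/4)^{-s}<3 .
\]
The same bounds hold for large finite $m$. They also hold if we add to $v$ a convex decreasing function that vanishes beyond $3/4$ and blows up at $r_{\rm hc}=0.6$. The resulting potential satisfies all of \cite[Assumption~1]{JKST2}. Hence the theorems of \cite{JKST2} do not extend unchanged to large $m$.

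\section{A single cluster}\label{sec:cluster}

Below, $\beta$ is large. Constants $c,C>0$ may depend on $v,m,\ell,\rho,R$ and on a fixed test function. All $o(\cdot)$ terms refer to $\beta\to\infty$ and are uniform in the other variables within the stated ranges. The choice of $n$ ensures that
\begin{equation}\label{eq:n}
\beta(n^{-1/2}+n^{2-s})\to0,\qquad n=\e^{o(\beta)}.
\end{equation}
In this section $|\lambda|\le n^{-2}$, and $\mu_{k,\lambda}$ is the probability measure associated with $Q_k(\lambda)$.

By Assumption~\ref{ass}(iii) and (iv), we can fix $\delta\in(0,\zM)$ such that the interval $I=[\zm,\zM+\delta]$ satisfies
\begin{equation}\label{eq:I}
\min_Iv''>\sum_{l\ge2}l^2h_l,\qquad h_l:=|v''(l\zm)|\le Cl^{-s-2}.
\end{equation}
For $l\ge2$ and $r\ge l\zm$ we have $-h_l\le v''(r)\le0$ and, by integration, $0\le v'(r)\le Cr^{-s-1}$.

\subsection{Atypical spacings}

\begin{lemma}\label{lem:delete}
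In a configuration of finite energy, let $x_{i'}$ be a nearest neighbor of $x_i$. Deleting $x_i$ decreases the energy by at least $v(|x_i-x_{i'}|)-\sum_{j\ne i,i'}u(|x_i-x_j|)$.
\end{lemma}

\begin{proof}
By reflection we may take $i'=i+1$. The terms $v(|x_i-x_j|)\ge-u(|x_i-x_j|)$ with $0<|i-j|\le m$ disappear. If $m<\infty$, terms $v(x_{j+m+1}-x_j)$ with $i-m\le j<i$ appear. By Assumption~\ref{ass}(i), such a term is either non-positive or at most $v(x_i-x_j)$. In both cases $v(x_i-x_j)-v(x_{j+m+1}-x_j)\ge-u(x_i-x_j)$.
\end{proof}

\begin{lemma}\label{lem:peierls}
For all $1\le j<k$ we have $\mu_{k,\lambda}(z_j\notin I)\le C\e^{-c\beta}$.
\end{lemma}

\begin{proof}
Choose $\delta'>0$ with $v(\zM+\delta')<v(\zM+\delta)$. Suppose that $z_j>\zM+\delta$ is replaced by a value in $[\zM,\zM+\delta']$. No pair energy increases, and $v(z_j)$ decreases by at least a constant. Conditioning on the other spacings gives $\mu_{k,\lambda}(z_j>\zM+\delta)\le C\e^{-c\beta}$.

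For short spacings, fix a large $h\in\N$ and a small $\eps>0$. Call a bond $i$ \emph{critical} if $z_i<\zm$ and $z_{i'}\ge z_i-\eps$ whenever $|i'-i|\le h$. If $z_j<\zm$, there is a critical bond within distance $h\zm/\eps$ of $j$: move to a violating bond as long as there is one. So it suffices to bound the probability that a given bond $i$ is critical.

In that case delete the atom $x_{i+1}$. By Lemma~\ref{lem:delete} and Assumption~\ref{ass}(ii), the energy decreases by at least
\[
v(z_i)-d-2\alpha_1\sum_{l=2}^h\bigl(l(z_i-\eps)\bigr)^{-s}-2\alpha_1\sum_{l>h}(l\rho)^{-s}\ge-\frac d2,
\]
for suitable $h$ and $\eps$, uniformly in $z_i\in[\rho,\zm)$. If the merged spacing $z_i+z_{i+1}$ is at least $R$, shorten it by $\zm$. This does not increase the energy, because $R-\zm\ge\zM$. Given $z_i$, the resulting map into clusters of $k-1$ atoms is at most two-to-one and piecewise a translation. Thus the probability is at most $C\e^{\beta d/2}Q_{k-1}(\lambda)/Q_k(\lambda)$. Appending an atom at a distance slightly above $\zM$ gives $Q_k(\lambda)\ge c\,\e^{3\beta d/4}Q_{k-1}(\lambda)$, and the claim follows.
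\end{proof}

\subsection{The convex region}
Consider a chain whose bonds form a finite interval $\Gamma$, with energy $U$ and a distinguished bond $b$. Put
\[
\cW=\sum_{b\in A\subset\Gamma,\ 2\le|A|\le m}v(z_A),\qquad H_t=U-(1-t)\cW\quad(0\le t\le1).
\]
Under $H_0$ the bond $b$ and the two parts of the chain on either side of it are independent. On $I^\Gamma$ we have
\begin{equation}\label{eq:Wlip}
|\partial_j\cW|\le C(1+|j-b|)^{1-s}.
\end{equation}
Let $c_0=\min_Iv''-\sum_{l\ge2}lh_l$ and $g_j=c_0^{-1}\sum_{l>|j|}(l-|j|)h_l$ for $j\ne0$. Counting the intervals that contain given bonds and using \eqref{eq:I}, we obtain on $I^\Gamma$
\begin{equation}\label{eq:dom}
\partial_j^2H_t\ge c_0>0,\quad|\partial_i\partial_jH_t|\le c_0g_{i-j}\ \ (i\neq j),\quad g_j\le C|j|^{-s},\quad\theta:=\sum_{j\ne0}g_j<1.
\end{equation}
In particular $H_t$ is uniformly convex. Let $z^t$ be its minimizer on $I^\Gamma$, and let $\la\cdot\ra_t$ be the Gibbs measure on $I^\Gamma$ with density proportional to $\e^{-\beta H_t}$. Put $\Lambda=\{j\in\Gamma:|j-b|\le n/2\}$. We write $\la\cdot\ra_{t,\eta}$ for this measure conditioned on $z=\eta$ outside $\Lambda$.

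\begin{lemma}\label{lem:convex}
The following hold uniformly in $\Gamma,b,t,\eta$.
\begin{itemize}
\item[(a)] $\la|z_j-z_j^t|\ra_t\le C\beta^{-1/2}$ for all $j\in\Gamma$.
\item[(b)] If $F$ is Lipschitz in each $z_j$ with constant $C(1+|j-b|)^{1-s}$, then $\la F\ra_{t,\eta}=\la F\ra_t+o(1/\beta)$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin in one dimension. Let $\varphi''\ge c_0$ on $I$, and let $z_0$ minimize $\varphi$ on $I$. Then $(z-z_0)\varphi'(z)\ge c_0(z-z_0)^2$. Integration by parts shows that the probability measure proportional to $\e^{-\beta\varphi}$ satisfies $\la(z-z_0)^2\ra\le1/(\beta c_0)$.

Let $\tilde\varphi$ be a second such function, with $|\varphi'-\tilde\varphi'|\le\eps$. The two minimizers differ by at most $\eps/c_0$. The Wasserstein distance $W_1$ between the two measures is also at most $\eps/c_0$. Indeed, along the linear interpolation from $\varphi$ to $\tilde\varphi$, the mean of a $1$-Lipschitz function $F$ has derivative $-\beta\operatorname{Cov}(F,\tilde\varphi-\varphi)$, and this is bounded by $\beta\eps\operatorname{Var}(z)\le\eps/c_0$.

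(a) Apply these facts to the conditional law of $z_j$ given the other spacings. By \eqref{eq:dom},
\[
\la|z_j-z_j^t|\ra_t\le(\beta c_0)^{-1/2}+\sum_{i\ne j}g_{i-j}\la|z_i-z_i^t|\ra_t .
\]
Take the maximum over $j$ and use $\theta<1$.

(b) We follow the Markov chain proof of Dobrushin's comparison theorem, see \cite{RvH}. Fix two boundary conditions $\eta,\eta'$. Consider the Markov kernel on pairs $(z,z')$ that picks $j\in\Lambda$ uniformly and resamples $(z_j,z_j')$ from the monotone coupling of the two conditional laws. It acts continuously on the compact convex set of couplings of $\la\cdot\ra_{t,\eta}$ and $\la\cdot\ra_{t,\eta'}$, so it has an invariant coupling.

Let $d_j\le|I|$ be the mean of $|z_j-z_j'|$ under this coupling. The monotone coupling realizes $W_1$, so invariance gives $d_j\le\sum_{i\ne j}g_{i-j}d_i$ for $j\in\Lambda$. Therefore $\Delta(r)=\max_{|j-b|\le r}d_j$ satisfies
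\[
\Delta(r)\le\theta\Delta(r+\sqrt n)+Cn^{(1-s)/2}\qquad(r\le n/2).
\]
Iterating $\lfloor\sqrt n/4\rfloor$ times yields $\Delta(n/4)\le Cn^{-1/2}$. Hence $|\la F\ra_{t,\eta}-\la F\ra_{t,\eta'}|\le C(n^{-1/2}+n^{2-s})$. Average over $\eta'$ and use \eqref{eq:n}.
\end{proof}

\subsection{Surface free energy}
Joining two clusters by a bond in $[\zM,R)$ shows that $Q_{k+l}(\lambda)\ge c_\beta Q_k(\lambda)Q_l(\lambda)$ with $c_\beta>0$. By \eqref{eq:across} and the boundedness of $v$ from below, $Q_k(\lambda)$ grows at most exponentially in $k$. So $\zeta(\lambda)=\lim_kQ_k(\lambda)^{-1/k}$ exists in $(0,\infty)$. We put $w_k(\lambda)=Q_k(\lambda)\zeta(\lambda)^k$ and $w_k=w_k(0)$, and note that $w_1=\zeta$.

\begin{prop}\label{prop:cluster}
Uniformly in $|\lambda|,|\lambda'|\le n^{-2}$ and in $k$:
\begin{itemize}
\item[(a)] $w_k(\lambda)=(1+o(1))w_k$ and $w_k=\e^{-\beta(E_k-ke_0)+o(\beta)}$. If $k\ge n$, then $w_k=(1+o(1))\sigma$.
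\item[(b)] $\mu_{k,\lambda}(|X-ak|)=o(k)$ for $k\ge n$, and $\log\zeta(\lambda)-\log\zeta(\lambda')=(a+o(1))(\lambda-\lambda')$.
\item[(c)] $\es\ge|e_0|$, $\ \sum_{k<n}kw_k\le\e^{-\beta|e_0|+o(\beta)}$, and $\sum_{2\le k<n}w_k=o(\zeta+\sqrt\sigma)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $\bar Q_k=\int_{I^{k-1}}\e^{-\beta U_k}\dd z$ and $\tau_{k,l}=\bar Q_k\bar Q_l/\bar Q_{k+l}$. Take a chain of $k+l$ atoms and $b=k$. Differentiating $\log\int\e^{-\beta H_t}\dd z$ and $\min H_t$ with respect to $t$ gives
\begin{equation}\label{eq:interp}
\log(\bar Q_2\tau_{k,l})=\beta\int_0^1\la\cW\ra_t\dd t,\qquad\int_0^1\cW(z^t)\dd t=E_{k+l}-E_k-E_l+d.
\end{equation}
By \eqref{eq:Wlip} and Lemma~\ref{lem:convex}(a), $\la\cW\ra_t=\cW(z^t)+O(\beta^{-1/2})$. Since $\log\bar Q_2=\beta d+O(\log\beta)$, we get
\begin{equation}\label{eq:tau}
\log\tau_{k,l}=-\beta(E_k+E_l-E_{k+l})+O(\sqrt\beta).
\end{equation}

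The main step is to show that, uniformly in $k,l\ge1$,
\begin{equation}\label{eq:cut}
\frac{Q_k(\lambda)Q_l(\lambda)}{Q_{k+l}(\lambda)}=\e^{o(1)}\tau_{k\wedge n,\,l\wedge n},\qquad\tau_{k,l}=\e^{o(1)}\tau_{k\wedge n,\,l\wedge n}.
\end{equation}
The integral of $\e^{-\beta H_t-\lambda X}$ over $[\rho,R)^{k+l-1}$ equals $Q_kQ_2Q_l$ for $t=0$ and $Q_{k+l}$ for $t=1$. Let $\Gamma$ now denote the set of bonds $j$ with $|j-b|<n$, and let $G$ be the event that $z_j\in I$ for all $j\in\Gamma$. By Lemma~\ref{lem:peierls} and \eqref{eq:n}, restricting either integral to $G$ changes it by a factor $1+o(1)$.

On $G$, fix all spacings outside $\Lambda$ and integrate over those in $\Lambda$. Terms $v(z_A)$ with $A\cap\Lambda=\emptyset$ are the same constants for $t=0$ and $t=1$. If $A$ meets $\Lambda$ and is not contained in $\Gamma$, then $|A|>n/2$. The absolute values of these terms sum to at most
\[
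C\sum_{j>n/2}(j+n)(j\rho)^{-s}\le Cn^{2-s}=o(1/\beta).
\]
Moreover $\lambda\sum_{j\in\Lambda}z_j=o(1)$. Up to a factor $\e^{o(1)}$, the ratio of the two inner integrals is therefore
\[
\exp\Bigl(\beta\int_0^1\la\cW\ra_{t,\eta}\dd t\Bigr).
\]
Here $\cW$ and the measure refer to the chain $\Gamma$, and $\eta\in I^{\Gamma\setminus\Lambda}$ lists the fixed spacings in $\Gamma$. By Lemma~\ref{lem:convex}(b) and \eqref{eq:interp}, this equals $\e^{o(1)}\bar Q_2\tau_{k\wedge n,l\wedge n}$, whatever the fixed spacings are. Integrating over them and using $Q_2(\lambda)=(1+o(1))\bar Q_2$ proves the first relation in \eqref{eq:cut}. The same argument with $I$ in place of $[\rho,R)$ proves the second.

Apply \eqref{eq:cut} with $l=n,n+k,\dots,n+(j-1)k$, multiply, take $j$-th roots and let $j\to\infty$. The result is
\begin{equation}\label{eq:wk}
w_k(\lambda)=\e^{o(1)}\tau_{k\wedge n,\,n}\qquad(k\ge1).
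\end{equation}
Together with \eqref{eq:tau} and the convergence of $E_k-ke_0$, this proves (a).

(b) Condition $\mu_{k,\lambda}$ as above, around an arbitrary bond $b$. The conditional law of the spacings in $\Lambda$ has density $\e^{o(1)}$ with respect to $\la\cdot\ra_{1,\eta}$. Lemma~\ref{lem:convex} gives $\mu_{k,\lambda}(|z_b-z^1_b|)=o(1)$, where $z^1$ is the ground state of the chain $\Gamma$. If $b$ is at distance at least $\sqrt n$ from both ends, then $z_b^1=a+o(1)$. This proves the first claim. The second follows from $\partial_\lambda\log Q_k(\lambda)=-\mu_{k,\lambda}(X)$ by integrating in $\lambda$ and letting $k\to\infty$.

(c) Put $\Delta_k=E_k-(k-1)e_0$, so that $\Delta_k\to\es-|e_0|$. Glue two ground states along a common end atom. All new pairs are at distance at least $2\zm>\zM$, so $\Delta_{k+l-1}\le\Delta_k+\Delta_l$, as in \cite[Lemma~3.2]{JKST1}. Hence $\Delta_{j(k-1)+1}\le j\Delta_k$. Letting $j\to\infty$ shows that $\Delta_k\ge0$, and that $\Delta_k=0$ for some $k\ge2$ forces $\es=|e_0|$.

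By (a), $w_k=\e^{-\beta(|e_0|+\Delta_k)+o(\beta)}$. The first two claims follow. If $\es>|e_0|$, then $\inf_{k\ge2}\Delta_k>0$ and the last sum is $o(\zeta)$. If $\es=|e_0|$, it is $o(\sqrt\sigma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:harmonic}}
We refine \eqref{eq:tau}. All estimates are uniform in $k,l,t$ and in the bond labels.

The minimizer $z^t$ stays away from the boundary of the box. Indeed, $\partial_jH_t>0$ if $z_j>\zM$. Also $\partial_jH_t\le v'(z_j)+\sum_{i=2}^miv'(i\zm)$, and at $z_j=\zm$ the right-hand side is $W'(\zm)$. This is negative because $W$ is strictly convex on $I$ and $a>\zm$. So $z_j^t\in[\zm+c,\zM]$.

Put $\xi=z-z^t$ and $\mathsf H=D^2H_t(z^t)$. By \eqref{eq:dom}, $\mathsf H^{-1}$ is bounded on $\ell^\infty$. The Brascamp--Lieb moment inequality \cite[Theorem~5.1]{BL} states that multiplying a Gaussian density by a log-concave function does not increase the centered absolute moments of order $r\ge1$ of linear functionals. With Lemma~\ref{lem:convex}(a), it gives $\la|\xi_j|^r\ra_t\le C_r\beta^{-r/2}$ for all $r\ge1$. We may thus insert a smooth cutoff in $\xi_j$, at a cost smaller than any power of $1/\beta$, and integrate by parts:
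\begin{equation}\label{eq:ibp}
\beta\la\xi_i\,\partial_jH_t\ra_t=\delta_{ij}+O(\beta^{-1}),\qquad\la\partial_jH_t\ra_t=O(\beta^{-2}).
\end{equation}

Now expand each $v'(z_A)$ around $z_A^t$. We have $\la|\xi_A|^r\ra_t\le C_r|A|^r\beta^{-r/2}$ and $|v'''(z_A)|\le C|A|^{-s-3}$, so the remainders are summable over $A\ni j$. The first identity in \eqref{eq:ibp} gives $\beta\sum_{j'}\mathsf H_{jj'}\la\xi_i\xi_{j'}\ra_t=\delta_{ij}+O(\beta^{-1/2})$, and hence
\[
\beta\la\xi_i\xi_j\ra_t=(\mathsf H^{-1})_{ij}+O(\beta^{-1/2}).
\]
Expand the second identity to second order, using the uniform continuity of $v'''$ on compact sets. This gives, in $\ell^\infty$,
\[
\beta\la\xi\ra_t=-\tfrac12\mathsf H^{-1}\mathsf t+o(1),\qquad\mathsf t_j=\operatorname{tr}\bigl(\mathsf H^{-1}\partial_jD^2H_t(z^t)\bigr).
\]
Because $s>2$, the derivatives of $\cW$ of order one, two and three are absolutely summable over all their indices. Since $\frac{\mathrm d}{\mathrm dt}z^t=-\mathsf H^{-1}\nabla\cW(z^t)$, we obtain
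\[
\beta\la\cW\ra_t-\beta\cW(z^t)=\tfrac12\,\mathsf t\cdot\tfrac{\mathrm d}{\mathrm dt}z^t+\tfrac12\operatorname{tr}\bigl(\mathsf H^{-1}D^2\cW(z^t)\bigr)+o(1)=\tfrac12\tfrac{\mathrm d}{\mathrm dt}\log\det\mathsf H+o(1).
\]
The determinant is $D_kD_2D_l$ at $t=0$ and $D_{k+l}$ at $t=1$. Laplace's method gives $\bar Q_2\sim\e^{\beta d}\sqrt{2\pi/(\beta D_2)}$. So \eqref{eq:interp} becomes
\[
\log\tau_{k,l}=-\beta(E_k+E_l-E_{k+l})+\frac12\log\frac{\beta D_{k+l}}{2\pi D_kD_l}+o(1).
\]
By \eqref{eq:cut} and \eqref{eq:wk}, $\sigma=\e^{o(1)}\tau_{k,k}$ for all $k\ge n$. Let $k\to\infty$ at fixed $\beta$. Both the upper and the lower limit of $\frac12\log(D_{2k}/D_k^2)$ equal $\log\sigma+\beta\es-\frac12\log(\beta/2\pi)+o(1)$. They do not depend on $\beta$, so they are finite and coincide. This proves the statement on $\sigma$. The statement on $\zeta$ follows in the same way from $\zeta=\e^{o(1)}\tau_{1,k}$ and $E_{k+1}-E_k\to e_0$. \qed

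\section{Constant-pressure ensemble}\label{sec:pressure}

All configurations in this section are admissible, and $\lambda$ plays the role of $\beta p$. Put $\omega=\e^{\beta\chi(R)}\le\e^{\beta|e_0|/10}$. By \eqref{eq:n} and Proposition~\ref{prop:cluster},
\begin{equation}\label{eq:small}
\e^{\beta\chi(n)}\to1,\qquad n\omega^2P\to0 .
\end{equation}

\subsection{The vapor}
Let $|\log(y/\zeta)|\le1/n$. For $r\ge0$ define
\[
\Xi(r,y)=1+\sum_{i\ge1}y^i\int\e^{-\beta U_i}\dd x_1\cdots\dd x_i ,
\]
where we integrate over admissible configurations $0\le x_1<\dots<x_i\le r$ in which every cluster is a droplet. We call the associated probability measure the \emph{vapor}.

\begin{lemma}\label{lem:vapor}
The one-point density of the vapor is at most $\e^{-\beta|e_0|/2}$. There is $\pi(y)>0$ such that, uniformly in $r\ge0$ and in $y,y'$ as above,
\[
\Xi(r,y)=\e^{\pi(y)r+o(1)},\qquad|\pi(y)-\pi(y')|\le o(1)\,|\log(y/y')|,\qquad\pi(y)=\zeta+o(P).
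\]
\end{lemma}

\begin{proof}
Deleting a droplet from a vapor configuration leaves a vapor configuration. By \eqref{eq:across}, the original energy is at least the energy of the droplet plus that of the remainder, minus $2\chi(R)$. So the one-point density is at most $\omega^2\sum_{k<n}kQ_k(0)y^k$. Proposition~\ref{prop:cluster}(c) gives the first claim.

Let $g(r)=\log\Xi(r,y)$. By \eqref{eq:across}, $g(r+h+r')\ge g(r)+g(r')$ for $h\ge R$. Hence $\pi(y)=\lim g(r)/r$ exists, and $g(r)\le\pi(y)(r+R)$. With probability $1-o(1)$ the vapor has no atom in a given interval of length $n$, and the interaction across an empty interval of that length is at least $-\chi(n)$. Therefore
\[
g(r+n+r')=g(r)+g(r')+o(1).
\]
Iterating this with blocks of length $r$ gives $g(r)=\pi(y)(r+n)+o(1)$. The case $r=0$ shows that $\pi(y)n=o(1)$, and the formula for $\Xi$ follows. The Lipschitz bound holds because $y\partial_yg$ is the mean number of atoms.

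Since $\Xi(n,y)\ge1+yn$, we have $\pi(y)\ge\log(1+yn)/(n+R)=(1+o(1))\zeta$. For the upper bound put $S=\sum_{k<n}Q_k(0)y^k$, which is $\zeta+o(P)$ by Proposition~\ref{prop:cluster}(c). Apply \eqref{eq:across} at every crack and sum a geometric series. We find that $\int_0^\infty\e^{-\lambda r}\Xi(r,y)\dd r$ is finite as soon as $S\int_R^\infty\e^{\beta\chi(r)-\lambda r}\dd r<1$. The last integral is at most $n\omega+\e^{\beta\chi(n)}/\lambda$. By \eqref{eq:small}, $\pi(y)\le(1+o(1))S$.
\end{proof}

The function $\lambda\mapsto\lambda-\pi(\zeta(\lambda))$ is continuous on $[0,n^{-2}]$ and changes sign. So we can fix a \emph{coexistence point} $(\lambda_*,y_*)$ with
\begin{equation}\label{eq:coex}
y_*=\zeta(\lambda_*),\qquad\lambda_*=\pi(y_*)=\zeta+o(P).
\end{equation}

\subsection{Generating functions}
For a function $\cT$ of the configuration let
\[
\cG(y,\lambda,\cT)=\sum_{N\ge1}y^N\int_{[\rho,\infty)^{N-1}}\e^{-\beta U_N-\lambda X+\cT}\dd z .
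\]

\begin{lemma}\label{lem:Gdomain}
Fix a bounded continuous $\phi$ and $\alpha,\alpha'>0$ with $\int\e^{\phi-\alpha x-\alpha'x'}\dd x\dd x'<1$. Put $\lambda=\lambda_*+\alpha'q/(\ell-a)$ and $y=\zeta(\lambda)\e^{-\alpha q}$. Then $\cG(y,\lambda,\cT_\phi)\le\e^{C\beta}$.
\end{lemma}

\begin{proof}
Attach a domain of $n$ atoms at each end of a configuration, by a bond in $[R,R+1]$. This map is injective, the new interactions are non-positive, and $\cT_\phi$ changes by at most $C$. Hence $c\sigma^2\cG\le\cG'$, where $\cG'$ is the part of $\cG$ coming from configurations that begin and end with a domain.

Such a configuration is an alternating sequence of domains and voids. By Proposition~\ref{prop:cluster}(a), a domain of $k$ atoms has weight $Q_k(\lambda)y^k=(1+o(1))\sigma\e^{-\alpha qk}$. A void of length $r\ge R$ contains a vapor configuration at distance at least $R$ from its endpoints, with total weight $\Xi((r-2R)_+,y)$.

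Every remaining pair interaction crosses a crack adjacent to a domain. We bound these interactions by \eqref{eq:across} and assign the bound to the void containing the crack. The resulting factor is at most $\omega^2$. It is $1+o(1)$ if $r\ge n$ and no atom of the void is within distance $n$ of an endpoint. The last condition fails with probability at most $2n\e^{-\beta|e_0|/2}=o(\omega^{-2})$. So the weight of the void is at most
\[
(1+o(1))\,\e^{-(\lambda-\pi(y))r}\bigl(1+\omega^2\mathbf 1_{\{r<n\}}\bigr).
\]
We have $\log(y/y_*)=O(q)$. Lemma~\ref{lem:vapor} and \eqref{eq:coex} therefore give $\lambda-\pi(y)=(\alpha'+o(1))q/(\ell-a)$.

Now multiply the weight of a domain, that of the following void, and $\e^\phi$, and sum over $k$ and $r$. Substitute $x=qk$ and $x'=qr/(\ell-a)$, and recall that $\sigma(\ell-a)=q^2$. The sum is at most
\[
\int\e^{\phi-\alpha x-\alpha'x'}\dd x\dd x'+o(1)+Cn\omega^2\sigma/q\le1-c,
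\]
by \eqref{eq:small}. The last domain has total weight at most $C\sigma/q\le1$. Summing over the number of domains gives $\cG'\le C$.
\end{proof}

\begin{lemma}\label{lem:Gcluster}
Fix $\eps>0$. Let $\alpha\in[\frac12,3]$ and a measurable $\psi$ with $|\psi|\le1$ satisfy
\[
\int\e^{\psi(k,r)-(\alpha-1)Pr}\dd\gamma(k,r)\le1-\eps .
\]
Put $\lambda=\alpha P$, $y=\zeta(\lambda)\e^{-q}$ and $\cT=\sum_{i<M}\psi(k_i,r_i)$. Then $\cG(y,\lambda,\cT)\le1$ for $\beta\ge\beta_0(\eps)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cluster}(a) and (c), $\sum_k|Q_k(\lambda)y^k-P\nu(k)|=o(P)$. Applying \eqref{eq:across} at every crack gives $\cG\le(1+o(1))P\sum_{j\ge0}\Theta^j$, where
\[
\Theta=\sum_kQ_k(\lambda)y^k\int_R^\infty\e^{\psi(k,r)+\beta\chi(r)-\lambda r}\dd r=\int\e^{\psi-(\alpha-1)Pr}\dd\gamma+o(1).
\]
In the last step we split the integral at $r=n$ and used \eqref{eq:small}. Since $P\to0$, the claim follows.
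\end{proof}

\section{Canonical ensemble}\label{sec:canonical}

We write $Z_N(L)[F]$ for the integral of $F\e^{-\beta U_N}$ over configurations of length $L$, and $Z_N^\rho(L)[F]$ for its restriction to admissible ones.

\subsection{Upper bound}
Call $\cT$ \emph{stable} if it changes by at most a constant when one atom is deleted or one spacing is changed. Both $\cT_\phi$ and $\sum_{i<M}\psi(k_i,r_i)$ are stable, since such an operation affects a bounded number of terms.

\begin{lemma}\label{lem:upper}
Let $\cT$ be stable, $L=\ell N$, $0<y\le1$ and $|\lambda|\le1$. Then
\begin{align}
Z_N(L)[\e^\cT]&\le\sum_{i=0}^{N-2}\binom Ni(C\e^{-\beta\es})^i\,Z^\rho_{N-i}(L)[\e^\cT],\label{eq:core}\\
Z^\rho_{N'}(L)[\e^\cT]&\le\e^{C\beta}y^{-N}\e^{\lambda L}\,\cG(y,\lambda,\cT)\qquad(2\le N'\le N).\label{eq:stretch}
\end{align}
The term $i=0$ in \eqref{eq:core} is exactly the contribution of admissible configurations. In particular, if $N\ge\beta^3/q$, then $Z_N(L)[\e^\cT]\le\e^{o(Nq)}y^{-N}\e^{\lambda L}\cG(y,\lambda,\cT)$.
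\end{lemma}

\begin{proof}
If $r_{\rm hc}>0$, then \eqref{eq:core} is trivial. Otherwise, as long as the smallest spacing is less than $\rho$, delete its right endpoint, or its left endpoint if the right one is $x_N=L$. By Lemma~\ref{lem:delete} and \eqref{eq:rho}, each step lowers the energy by at least $\es$. We end with an admissible configuration of length $L$.

A deleted atom $x_j$ lies in $(x_{j-1},x_{j-1}+\rho)\cup(L-\rho,L)$, where the labels are the original ones. Fix the set of deleted labels and integrate over those atoms in decreasing order of $j$. Each contributes a factor at most $2\rho$. This proves \eqref{eq:core}.

For \eqref{eq:stretch}, note that the largest spacing exceeds $a$. Lengthen it by $t\in[0,1]$. The affected pairs are at distances $r\ge a$, where $|v(r)|\le Cr^{-s}$, so the energy of an admissible configuration changes by at most $C$. The map from the configuration and $t$ to the stretched configuration is injective and preserves Lebesgue measure. Integrating over $t$ and using $y^{-N'}\le y^{-N}$ gives \eqref{eq:stretch}.

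The last claim follows because $\beta+N\e^{-\beta\es}=o(Nq)$.
\end{proof}

\subsection{Lower bound}
Here we use the normalized weight $y_*^N\e^{-\lambda_*L}\e^{-\beta U_N}$. Dropping the interactions across a crack can only decrease it. Once those across cracks adjacent to domains are dropped, Proposition~\ref{prop:cluster}(a), Lemma~\ref{lem:vapor} and \eqref{eq:coex} give the following.
\begin{equation}\label{eq:blocks}
\parbox{0.84\textwidth}{A domain of any given size $k\ge n$ has weight $(1+o(1))\sigma$, and its spacings have law $\mu_{k,\lambda_*}$. A void of length $r\ge R$ has weight $(1+o(1))\dd r$, and its content is distributed as the vapor.}
\end{equation}
The length of the domain is $ak+o(k)$, and the number of atoms in the void is $o(r)$, both in the $L^1$ sense.

The next lemma allows us to meet the constraints on $N$ and $L$ exactly. Let $Y(N,L)$ be the normalized weight of those configurations of $N$ atoms and length $L$ that begin with a domain and contain at most $\log_2N$ domains. Put $\ell_1=(a+\ell)/2$.

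\begin{lemma}\label{lem:fill}
If $N>n$ and $\ell_1N\le L\le3\ell N$, then $Y(N,L)\ge\e^{-C\beta\log N}$.
\end{lemma}

\begin{proof}
If $N\le4n$, take a domain of $N-1$ atoms followed by a single atom at $L$. With probability $1-o(1)$ the last spacing is a crack. Since $\lambda_*L\to0$, we get $Y(N,L)\ge c\,y_*\sigma\ge\e^{-C\beta}$.

If $N>4n$, start with a domain of $k=\lceil N/2\rceil$ atoms. With probability $1-o(1)$ its length $X$ is at most $(a+\ell_1)k/2$. Follow it by a void whose length $r$ ranges over the unit interval on which $L'=L-X-r$ lies in $[\ell_1(N-k),\ell_1(N-k)+1]$. Then $R\le r\le3\ell N$, so with probability $1-o(1)$ the void contains at most $N/8$ atoms.

The number $N'$ of remaining atoms then lies in $(N/4,N/2]$, and $\ell_1N'\le L'\le3\ell N'$. By \eqref{eq:blocks}, $Y(N,L)\ge\frac12\sigma\inf Y(N',L')$, with the infimum over such pairs. After at most $\log_2N$ steps we reach the first case.
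\end{proof}

\subsection{Proof of Theorem~\ref{thm:domains}}
Let $L=\ell N$ and $N\ge\beta^3/q$. We prove that
\begin{equation}\label{eq:main}
\log\bigl(y_*^N\e^{-\lambda_*L}Z_N(L)[\e^{\cT_\phi}]\bigr)=Nq\bigl(\Psi(\phi)+o(1)\bigr).
\end{equation}
The constraint in the definition of $\Psi$ implies $\alpha\alpha'\ge\e^{-\|\phi\|_\infty}$. So the minimum is attained at some $\alpha,\alpha'>0$, and there the constraint is an equality. By the Lagrange condition, the two coordinates have the same mean under the probability density $\e^{\phi-\alpha x-\alpha'x'}$. Call this mean $1/\vartheta$.

\emph{Upper bound.} Apply Lemma~\ref{lem:Gdomain} with $(\alpha+\eps,\alpha')$, and then Lemma~\ref{lem:upper}. By Proposition~\ref{prop:cluster}(b),
\[
\log\bigl((y_*/y)^N\e^{(\lambda-\lambda_*)L}\bigr)=N\bigl[(\alpha+\eps)q+(\ell-a+o(1))(\lambda-\lambda_*)\bigr]=Nq(\alpha+\alpha'+\eps+o(1)).
\]
Let $\eps\to0$.

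\emph{Lower bound.} Let $J_0=\lfloor(1-\eps)\vartheta Nq\rfloor$. We keep only configurations that consist of $J_0$ pairs of a domain and a void, followed by a configuration counted by $Y$. This decomposition is unique. The final part contributes at least $-C\log N$ to $\cT_\phi$.

For a pair with domain size $k\ge n$ and void length $r\ge R$, write $x=qk$ and $x'=qr/(\ell-a)$. By \eqref{eq:blocks}, its weight including $\e^\phi$ is
\[
(1+o(1))\,\sigma\e^{\phi(x,x')}\dd r=(1+o(1))\,\e^{\alpha x+\alpha'x'}\,\varpi(k,\mathrm dr),
\]
where $\varpi$ is the probability measure proportional to $\e^{\phi-\alpha x-\alpha'x'}\dd r$. Under $\varpi$, the variables $x$ and $x'$ have means $1/\vartheta+o(1)$ and bounded variances.

Sample $J_0$ pairs independently from $\varpi$, and sample their contents as in \eqref{eq:blocks}. By the inequalities of Chebyshev and Markov, the following hold with probability $1-o(1)$:
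\begin{itemize}
\item $\sum x$ and $\sum x'$ are both $(1-\eps+o(1))Nq$;
\item the domains have total length $(1-\eps+o(1))aN$;
\item the voids contain $o(N)$ atoms.
\end{itemize}
On this event there remain $(\eps+o(1))N$ atoms and a length $(\eps+o(1))\ell N$, so Lemma~\ref{lem:fill} applies. The left-hand side of \eqref{eq:main} is thus at least
\[
(1-\eps+o(1))Nq(\alpha+\alpha')-C\beta\log N .
\]
Since $Nq\ge\beta^3$ and $\log(1/q)=O(\beta)$, we have $\beta\log N=o(Nq)$. Letting $\eps\to0$ proves \eqref{eq:main}.

For a constant function $t$ we have $\Psi(t)=2\e^{t/2}$, and in particular $\Psi(0)=2$. Subtracting \eqref{eq:main} for $\phi=0$ gives the stated limit. Part (a) follows from the G\"artner--Ellis theorem, because the Legendre transform of $2\e^{t/2}-2$ is $2(x\log x-x+1)$.

For (b), put $\bar\phi=\int\phi\,\e^{-x-x'}\dd x\dd x'$. For small $|t|$ and large $C$, the choice $\alpha=\alpha'=1+t\bar\phi/2+Ct^2$ satisfies the constraint for $t\phi$. Hence $\Psi(t\phi)-2\le t\bar\phi+2Ct^2$, and the exponential Chebyshev inequality gives (b). \qed

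\subsection{Proof of Theorems~\ref{thm:fe} and~\ref{thm:clusters}}
By Proposition~\ref{prop:cluster}(b), $\log y_*=\log\zeta+(a+o(1))\lambda_*$. Thus \eqref{eq:main} with $\phi=0$ and \eqref{eq:coex} give, uniformly in $N\ge\beta^3/q$,
\begin{equation}\label{eq:Z}
\frac1N\log Z_N(\ell N)=-\log\zeta+(\ell-a)\zeta+2q+o(P)=-\log\zeta+q+(\ell-a)P+o(P).
\end{equation}
This proves the formula for $f$. By convexity, $\beta p(\beta,\ell)$ lies between the two difference quotients
\[
\frac{\beta f(\beta,\ell)-\beta f(\beta,\ell+h)}h=\zeta+2\sqrt\sigma\,\frac{\sqrt{\ell+h-a}-\sqrt{\ell-a}}h+o(P)
\]
with $h=\pm\eps$. Let $\beta\to\infty$ and then $\eps\to0$ to obtain $\beta p=(1+o(1))P$.

For Theorem~\ref{thm:clusters}, put $\bar\psi=\int\psi\dd\gamma$ and $\alpha=1+t\bar\psi+C_0t^2$. Under $\gamma$ the variable $Pr$ is standard exponential. By Taylor's formula there are absolute constants $C_0,t_0>0$ such that
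\[
\int\e^{t\psi-(\alpha-1)Pr}\dd\gamma\le1-t^2\qquad(|t|\le t_0).
\]
Fix $0<|t|\le t_0$ and apply Lemma~\ref{lem:Gcluster} to $t\psi$. The parameters there satisfy
\begin{equation}\label{eq:param}
y^{-N}\e^{\lambda L}=\zeta^{-N}\exp\bigl(N[q+\alpha(\ell-a)P+o(P)]\bigr).
\end{equation}
Lemma~\ref{lem:upper} and \eqref{eq:Z} now yield, uniformly in $\psi$,
\[
\log\E\Bigl[\exp\Bigl(t\sum_{i<M}\psi(k_i,r_i)\Bigr)\Bigr]\le\bar M\bigl(t\bar\psi+C_0t^2+o(1)\bigr).
\]
Apply the exponential Chebyshev inequality with $t=\pm\eps\min(t_0,1/(2C_0))$. \qed

\subsection{Proof of Theorem~\ref{thm:window}}
Now $P\sim q/(\ell-a)$, $NP=O(1)$ and $N=\e^{\beta\es/2+o(\beta)}$. We measure contributions to $Z_N(L)$ in units of
\[
Z_0=\frac{\zeta^{-N}\sigma}{(\ell-a)N}\ge\zeta^{-N}\e^{-C\beta}.
\]
In the first three steps all configurations are admissible, and $j=M-1$.

\emph{Many cracks.} Use Lemma~\ref{lem:Gcluster} with $\psi=1$ and $\alpha=3$, together with \eqref{eq:stretch} and \eqref{eq:param}. This gives
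\begin{equation}\label{eq:crude}
Z^\rho_{N'}(L)[\e^{M-1}]\le\zeta^{-N}\e^{C\beta}\qquad(2\le N'\le N).
\end{equation}
So configurations with $j\ge\beta^2$ contribute $o(Z_0)$.

\emph{No long crack.} Suppose that $j<\beta^2$ and that no spacing exceeds $n$; this includes $j=0$. Stretch the largest spacing as in the proof of \eqref{eq:stretch}. The result has at most $\beta^2+1$ cracks, each of length at most $n+1$. Take $\lambda=-n^{-2}$ and use \eqref{eq:across}, $w_k(\lambda)\le1$ and Proposition~\ref{prop:cluster}(b). The contribution is at most
\[
\e^{C\beta}\e^{\lambda L}\zeta(\lambda)^{-N}\sum_{j\le\beta^2+1}(3n\omega N)^j\le\zeta^{-N}\e^{C\beta^3-cN/n^2}=o(Z_0).
\]

\emph{Main term.} For $1\le j<\beta^2$, the remaining configurations contribute
\[
\zeta^{-N}\sum_{k_1+\dots+k_{j+1}=N}w_{k_1}\cdots w_{k_{j+1}}\,\mathbf E[V].
\]
Under $\mathbf E$ the clusters are independent with laws $\mu_{k_i,0}$. Let $F\le\ell N$ be $L$ minus their total length. Then $V$ is the Boltzmann factor of the interaction between clusters, integrated over crack lengths with sum $F$, at least one of which exceeds $n$. If $F\le0$, then $V=0$. Otherwise, distinguishing the number $i$ of cracks of length at most $n$,
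\[
\mathbf 1_{\{F>jn\}}\frac{(F-jn)^{j-1}}{(j-1)!}\le V\le\e^{j\beta\chi(n)}\sum_{i<j}\binom ji(n\omega)^i\frac{F^{j-1-i}}{(j-1-i)!}.
\]
We have $\beta^4n\omega=o(N)$, so $V\le C^jN^{j-1}/(j-1)!$. For fixed $j$, Proposition~\ref{prop:cluster}(b) gives $F/N\to\ell-a$ in probability, uniformly in the $k_i$. Hence $\mathbf E[V]\sim((\ell-a)N)^{j-1}/(j-1)!$.

In the sum over the $k_i$, at least one cluster is a domain. Put $S=\sum_{k<n}w_k$. The terms with exactly $i$ droplets add up to at most
\[
\binom{j+1}iS^i(2\sigma)^{j+1-i}\frac{N^{j-i}}{(j-i)!}\le(2\sigma)^{j+1}\frac{N^j}{j!}\Bigl(\frac{j^2S}{N\sigma}\Bigr)^i .
\]
Since $\es<2|e_0|$, the ratio $S/(N\sigma)$ is exponentially small in $\beta$. So the sum of the products $w_{k_1}\cdots w_{k_{j+1}}$ is at most $C^j\sigma^{j+1}N^j/j!$, and for fixed $j$ it is asymptotic to $\sigma^{j+1}N^j/j!$.

In units of $Z_0$, the contribution of $j$ cracks therefore tends to $\vartheta^{2j}/(j!(j-1)!)$ and is dominated by $C^j/(j!(j-1)!)$. The limits add up to $\vartheta I_1(2\vartheta)$.

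\emph{Inadmissible configurations.} By Lemma~\ref{lem:upper}, they contribute at most
\[
\sum_{i\ge1}(CN\e^{-\beta\es})^i\,Z^\rho_{N-i}(L),
\]
and $CN\e^{-\beta\es}\le\e^{-c\beta}$. By \eqref{eq:crude}, the terms with $i$ larger than a suitable constant add up to $o(Z_0)$. For each of the other $i$, the first three steps apply with $N-i$ atoms and the same $L$, and give $Z^\rho_{N-i}(L)=O(Z_0)$. The total is $o(Z_0)$, which completes the proof. \qed

\end{document}
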